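\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\numberwithin{equation}{section}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Pj{\mathbb{P}}
\newcommand\Sc{\mathcal{S}}
\newcommand\K{\mathscr{K}}
\newcommand\Cv{\mathscr{C}}
\newcommand\qq{\mathfrak{q}}

\title{Random walks in the orthant: an explicit criterion for the\\
finiteness of the associated group in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension, all weighted small-step walks in the orthant
whose group is finite. The group is finite if and only if each product of two
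generators has finite order, and this is decided by quadratic identities between
the jump probabilities. The groups that occur are exactly the products of
reflection groups of types $A_n$, $B_n$, $D_n$, $E_6$, $E_7$ and $I_2(5)$. In
dimension at least three, the same identities decide the finiteness of the group
induced on the zero set of the kernel, for all but at most $39$ values of the
time parameter. We also extend the zero drift criterion of Fayolle and Raschel to
all dimensions. Beyond the plane, the correlation angles of a walk with a finite
group must be of the form $k\pi/m$ with $m\le6$.
\end{abstract}

\section{Introduction and main results}

A walk with small steps in $\Z_+^d$, $d\ge2$, is given by probabilities $p_s$,
$s\in\{-1,0,1\}^d$. Let $\Sc$ be their support and put
\[
\chi(x)=\sum_{s\in\Sc}p_sx^s=A_ix_i+B_i+C_i/x_i\qquad(1\le i\le d),
\]
where $A_i,B_i,C_i$ do not involve $x_i$. The generating functions attached to the
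walk obey equations of the shape
\begin{equation}\label{eq:func}
K_\tau(x)Q(x)=\sum_{\emptyset\ne J\subset\{1,\dots,d\}}k_J(x)\,Q(x)|_{x_J=0}+k(x),
\qquad K_\tau=x_1\cdots x_d\,(\chi-\tau),
\end{equation}
with known coefficients $k_J,k$ and a \emph{level} $\tau\ge1$. The polynomial
$K_\tau$ is the \emph{kernel}.

\begin{exa}
The invariant measure of a reflected walk that is homogeneous on each face of the
orthant leads to \eqref{eq:func} with $\tau=1$.
\end{exa}

\begin{exa}
Counting weighted paths confined to the orthant, with a factor $t\in(0,1]$ per
step, leads to \eqref{eq:func} with $\tau=1/t$.
\end{exa}

We assume throughout that
\begin{equation}\label{eq:hyp}
\Sc\text{ spans }\R^d,\qquad A_iC_i\ne0\text{ for all }i.
\end{equation}
Then $\K_\tau=\{x\in(\C^*)^d:K_\tau(x)=0\}$ is irreducible, except possibly when
$d=2$, $\tau=1$ and the drift $\sum p_ss$ is zero (Lemma~\ref{lem:irr}). In that
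case we assume irreducibility whenever $\K_1$ is involved, as is done in \cite{FR}.

\begin{defn}
Let $r_i=C_i/A_i$, and let $\varphi_i$ be the involution that replaces $x_i$ by
$r_i/x_i$ and keeps the other variables. The \emph{group of the walk} is
$G=\langle\varphi_1,\dots,\varphi_d\rangle$. It preserves $\chi$, so it induces a
group $W_\tau$ of birational maps of $\K_\tau$. We write $W=W_1$.
\end{defn}

The elements of $G$ are subtraction-free, so $G$ acts on $(0,\infty)^d$ by
analytic diffeomorphisms. Finiteness of these groups is the starting point of the
orbit methods for solving \eqref{eq:func}; see \cite{FIM,BMM,BBKM}.

\subsection{Brief overview}

For $d=2$ the question is settled. Fayolle and Raschel \cite{FR} proved that, for
zero drift and correlation coefficient $R$, the group $W$ is finite exactly when
$\arccos(-R)/\pi$ is rational. They also proved that $W$ is infinite in the
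remaining genus $0$ cases, where the steps lie in a half-plane. Determinantal
criteria in genus $1$ are given in \cite{FIM,FI,DR1}. As for $G$, the unweighted
models were classified in \cite{BMM}, and the weighted models with $|G|\le8$ by
Kauers and Yatchak \cite{KY}. Using a bound of Hardouin and Singer \cite{HS}, the
list was completed by Elvey Price, Humbert and Raschel \cite{EHR} and by
Dragovi\'c and Radnovi\'c \cite{DR2}. We recall it in Theorem~\ref{thm:planar}.

For $d=3$, the unweighted models were sorted with computer assistance
\cite{BBKM,DHW,BKY,KW}. In any dimension, Gohier, Humbert and Raschel \cite{GHR}
constructed a morphism from $G$ onto a reflection group $H$, and \cite{EHR} shows
that it is an isomorphism when $G$ is finite. Finiteness of $H$ is thus necessary,
but it is not sufficient.

The closest earlier result is Theorem~3 of \cite{EHR}. It classifies the models
with $d=3$ that have a finite group and an additional \emph{Weyl property}, by
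freezing one variable and using the planar list. Its authors point out that this
idea, which we borrow, applies in any dimension when the $\varphi_i$ form a Coxeter
system. That hypothesis often fails. For
$\chi\propto x_1+\dots+x_d+1/(x_1\cdots x_d)$, every $\varphi_i\varphi_j$ has
order $3$. These relations define an infinite group when $d\ge3$, and yet $G$ is
the symmetric group $\mathfrak S_{d+1}$. We remove this hypothesis and give the
full list in every dimension.

\subsection{A criterion for the finiteness of the group}

For a pair of variables $(x,y)=(x_i,x_j)$, write
$\chi=\sum_{-1\le k,l\le1}q_{k,l}\,x^ky^l$. The $q_{k,l}$ are Laurent polynomials
in the other $d-2$ variables. Call the pair \emph{admissible} if, up to one of the
eight symmetries of the square acting on $(k,l)$, these polynomials satisfy one of
the following conditions.
\begin{itemize}
\item[(C1)] The vectors $(q_{1,1},q_{1,0},q_{1,-1})$ and
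$(q_{-1,1},q_{-1,0},q_{-1,-1})$ are proportional, that is, their $2\times2$ minors
vanish.
\item[(C2)] $q_{1,1}=q_{-1,-1}=0$ and
$q_{1,0}q_{-1,0}=q_{0,1}q_{0,-1}=q_{1,-1}q_{-1,1}$.
\item[(C3)] $q_{1,1}=q_{-1,-1}=q_{0,1}=q_{0,-1}=0$ and
$q_{1,0}q_{-1,0}=q_{1,-1}q_{-1,1}$.
\item[(C4)] $q_{1,1}=q_{0,1}=0$, \ $q_{1,0}q_{-1,0}=2q_{1,-1}q_{-1,1}\ne0$ and
$q_{-1,0}^2=4q_{-1,1}q_{-1,-1}$.
\item[(C5)] $q_{1,1}=0$, \
$q_{1,0}q_{-1,0}=q_{0,1}q_{0,-1}=2q_{1,-1}q_{-1,1}\ne0$, \
$q_{-1,0}^2=4q_{-1,1}q_{-1,-1}$ and $q_{0,-1}^2=4q_{1,-1}q_{-1,-1}$.
\end{itemize}

By a \emph{half-space} we mean a set $\{s:\langle s,v\rangle\le0\}$ with $v\ne0$.
If $\Sc$ lies in no half-space, $\chi$ has a unique minimum point $x^*$ in
$(0,\infty)^d$, which is $(1,\dots,1)$ when the drift is zero. With
$p_s^*=p_s(x^*)^s$, set
\[
R_{ij}=\frac{\sum s_is_jp_s^*}{[\sum s_i^2p_s^*]^{1/2}\,[\sum s_j^2p_s^*]^{1/2}},
\qquad\theta_{ij}=\arccos(-R_{ij}).
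\]
Let $H$ be the group generated by the orthogonal reflections
$\sigma_1,\dots,\sigma_d$ along $d$ unit vectors with Gram matrix $(R_{ij})$. For
$i\ne j$, the rotation $\sigma_i\sigma_j$ has order
$m_{ij}=\inf\{m\ge1:m\theta_{ij}/\pi\in\Z\}$.

\begin{thm}\label{thm:main}
Let $d\ge2$.
\begin{itemize}
\item[\rm(I)] The following are equivalent:
\begin{itemize}
\item[\rm(i)] $G$ is finite;
\item[\rm(ii)] every product $\varphi_i\varphi_j$ has finite order;
\item[\rm(iii)] every pair of variables is admissible.
\end{itemize}
When they hold, $G$ and all the $W_\tau$ are isomorphic to $H$, and each
irreducible factor of $H$ has type $A_n$, $B_n$, $D_n$, $E_6$, $E_7$ or $I_2(5)$.
Every product of such factors with total rank $d$ occurs.
\item[\rm(II)] If $\Sc$ lies in a half-space, then $G$ and all the $W_\tau$ are
infinite.
\end{itemize}
\end{thm}

In particular $G_2$, $F_4$, $E_8$, $H_3$ and $H_4$ never occur.
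Proposition~\ref{prop:list} lists the walks themselves.

\subsection{The group at a fixed level}

A single $W_\tau$ can be finite while $G$ is infinite. For a pair $(x_i,x_j)$, let
\[
M=\begin{pmatrix}q_{1,1}&q_{1,0}&q_{1,-1}\\ q_{0,1}&q_{0,0}-\tau&q_{0,-1}\\
q_{-1,1}&q_{-1,0}&q_{-1,-1}\end{pmatrix},\qquad
N=\begin{pmatrix}0&0&-2\\0&1&0\\-2&0&0\end{pmatrix},
\]
and $F(u)=\det(u\,\mathrm{Id}+NMNM^{T})$. Put $\Delta_2=\det M$. If
$\Delta_2\not\equiv0$, expand $\sqrt{F(u)/F(0)}=\sum_k\gamma_ku^k$ and put
\[
\Delta_3=\gamma_2,\qquad\Delta_4=\gamma_3,\qquad
\Delta_5=\gamma_2\gamma_4-\gamma_3^2,\qquad\Delta_6=\gamma_3\gamma_5-\gamma_4^2 .
\]
These are Cayley's determinants, used for planar walks in \cite{DR1}. Here they
are functions of the other $d-2$ variables.

\begin{thm}\label{thm:kernel}
Suppose that $\Sc$ lies in no half-space.
\begin{itemize}
\item[\rm(I)] Let $d\ge3$ and $\tau\ge1$. The order of $\varphi_i\varphi_j$ in
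$W_\tau$ is infinite or at most $6$. It is finite if and only if one of
$\Delta_2,\dots,\Delta_6$ vanishes identically.
\item[\rm(II)] Let $d\ge3$. If some pair is not admissible, then $W_\tau$ is finite
for at most $39$ values of $\tau\ge1$. Hence $G$ is finite as soon as $W_\tau$ is
finite at $40$ levels.
\item[\rm(III)] Let the drift be zero. Then $W$ is finite if and only if $H$ is
finite and the $\varphi_i$ satisfy on $\K_1$ a set of defining relations of the
$\sigma_i$. In that case $W\simeq H$.

For $d=2$ these relations always hold. For $d\ge3$, finiteness of $W$ requires
\begin{equation}\label{eq:pairs}
m_{ij}\le6\quad\text{and}\quad\Delta_{m_{ij}}\equiv0\qquad
\text{for every pair }(x_i,x_j).
\end{equation}
Condition \eqref{eq:pairs} is also sufficient if the Coxeter group with matrix
$(m_{ij})$ is finite, for instance if $\theta_{ij}=\pi/m_{ij}$ for all $i\ne j$.
\end{itemize}
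\end{thm}

The main theorem of \cite{FR} is the case $d=2$ of Theorem~\ref{thm:kernel}\,(III)
and Theorem~\ref{thm:main}\,(II).

\section{Proof of Part (I) of Theorem \ref{thm:main}}

The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) comes
from the planar list. The main work is (iii)$\Rightarrow$(i). We show that (C4)
and (C5) are so rigid that each connected set of variables has one of three forms,
and that each form has a finite group. We use Part (II), whose proof in
Section~\ref{sec:half} is independent.

The normalisation $\sum p_s=1$ plays no role for $G$, so we may rescale variables
by positive constants. We may also \emph{invert} a variable $x$, that is, replace
it by $1/x$; this turns $r_x$ into $1/r_x$. We index objects by variables when
convenient. For a rational function $f$, $\deg_zf$ is the larger of the degrees in
$z$ of its coprime numerator and denominator.

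\subsection{Basic properties of pairs}

\begin{lem}\label{lem:adm}
If $\varphi_x\varphi_y$ has finite order, the pair $(x,y)$ is admissible.
\end{lem}

\begin{proof}
Give positive values to the other variables. The resulting planar walk satisfies
\eqref{eq:hyp} and has a finite group. By Part (II) and Theorem~\ref{thm:planar},
its weights satisfy one of finitely many systems, namely (C1)--(C5) and their
images under the symmetries. Choose the values so that each equation of these
systems holds there only if it holds identically. The lemma follows.
\end{proof}

Until the end of Section~\ref{sec:end}, \emph{every pair is assumed admissible}.
After exchanging or inverting $x$ and $y$ if necessary, substitution gives the
following \emph{normal forms}. All parameters in them are rational functions of the
other variables.

Under (C1), $r_x$ does not depend on $y$. Then $\varphi_x$ preserves each
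coefficient of $\chi$ with respect to $y$. So $r_y$ is $\varphi_x$-invariant, $r_x$
is $\varphi_y$-invariant, and $\varphi_x,\varphi_y$ commute.

Under (C2), $r_x=\alpha y$ and $r_y=\beta x$. Under (C3), $r_x=\alpha y$ and
$r_y=\beta x^2$.

Under (C4) or (C5), put $P=q_{-1,0}/2$, $a=P/q_{1,0}$ and $b=P/q_{-1,1}$. Then
$b^2=q_{-1,-1}/q_{-1,1}$ and
\begin{equation}\label{eq:special}
A_x=\frac{P(y+b)}{ay},\qquad C_x=\frac{P(y+b)^2}{by},\qquad
r_x=a\Bigl(1+\frac yb\Bigr).
\end{equation}
Moreover,
\begin{align}
\text{under (C4):}\quad&r_y=b^2(1+\ell x+x^2/a),
&&\ell=q_{0,-1}/(Pb),\label{eq:C4}\\
\text{under (C5):}\quad&r_y=b^2(1+x/c),\quad a=c^2,
&&c=q_{0,-1}/(2q_{1,-1}).\label{eq:C5}
\end{align}
Condition (C5) is symmetric in $x$ and $y$, and exchanging them exchanges $b$ and
$c$.

Define a graph on the variables by writing $x\sim y$ when $r_x$ depends on $y$ and
$r_y$ depends on $x$. The non-adjacent pairs are those of type (C1). Edges of type
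(C2) or (C3) are called \emph{monomial}, and the others \emph{special}. An end $x$
of a special edge $\{x,y\}$ is \emph{linear} or \emph{quadratic} according as
$\deg_yr_x$ is $1$ or $2$. An edge (C4) has one end of each kind, and an edge (C5)
has two linear ends. For every pair,
\begin{equation}\label{eq:min}
\min(\deg_yr_x,\ \deg_xr_y)\le1 .
\end{equation}

For a connected component $I$ of the graph, let
$G_I=\langle\varphi_i:i\in I\rangle$, and let $\mathbb F_I$ be the field of real
rational functions in the variables outside $I$. Say that $f$ is \emph{monomial in
$w$} if $f=w^eg$ with $e\in\Z$ and $g$ independent of $w$.

\begin{lem}\label{lem:prop}
Let $f$ be a rational function.
\begin{itemize}
\item[\rm(a)] If $f$ is $\varphi_z$-invariant and monomial in $w$, and if $r_z$
depends on $w$, then $f$ does not depend on $z$.
\item[\rm(b)] Let $I$ be a component with $|I|\ge2$. Suppose that $f$ is monomial
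in some variable of $I$, and that for each $z\in I$ it is monomial in $z$ or
$\varphi_z$-invariant. Then $f$ is a Laurent monomial in the variables of $I$ with
coefficient in $\mathbb F_I$. It involves no $z\in I$ for which it is
$\varphi_z$-invariant.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $f=w^eg$. Then $g=g\circ\varphi_z$. Differentiating in $w$ gives
$\bigl((\partial_zg)\circ\varphi_z\bigr)\,\partial_wr_z=0$, so $\partial_zg=0$.

(b) By (a), the set of variables of $I$ in which $f$ is monomial is closed under
adjacency, so it is $I$. Applying (a) once more gives the last assertion.
\end{proof}

\subsection{Rigidity of the special edges}

\begin{lem}\label{lem:b}
For every special edge, the parameter $b$ in \eqref{eq:special} is a positive
constant.
\end{lem}

\begin{proof}
Suppose that $b$ depends on a variable $z$. Let $\mathbb F$ be the field of
rational functions in the variables other than $x,y,z$. The steps are small, so
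$b^2=q_{-1,-1}/q_{-1,1}$ has degree at most $2$ in $z$, and $\deg_zb=1$. Write
$b=b_1/b_2$ with $b_1,b_2$ coprime in $\mathbb F[z]$, and put $L=b_1+b_2y$.

By \eqref{eq:special}, $yzC_x$ and $yzA_x$ are multiples of $L^2$ and $L$,
respectively, by elements of $\mathbb F(z)$. Both are polynomials in $y,z$ of
degree at most $2$ in $z$. By Gauss's lemma the two cofactors lie in
$\mathbb F[z]$, and their degrees are $0$ and at most $1$. Hence
\[
r_x=L/h(z),\qquad h\in\mathbb F[z],\quad\deg h\le1 .
\]
As a function of $z$, therefore, $r_x$ has degree $1$, and its zero, the solution of
$b(z)=-y$, depends on $y$.

A function of degree $1$ in $z$ is not $\varphi_z$-invariant, so $x\sim z$. The
zero is neither $0$ nor $\infty$, so the edge $\{x,z\}$ is special, with $x$ as a
linear end. Let $b'$ be its parameter in \eqref{eq:special}. The zero equals
$-(b')^{\pm1}$, so $b'$ depends on $y$.

By \eqref{eq:C4} and \eqref{eq:C5}, $r_y$ is a polynomial in $x$ with constant term
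$b^2$. Thus $\deg_zr_y\ge\deg_zb^2=2$. In the same way
$\deg_yr_z\ge\deg_y(b')^2\ge2$. This contradicts \eqref{eq:min} for the pair
$(y,z)$.
\end{proof}

For an edge (C5), both $b$ and $c$ are therefore constant, and $r_x,r_y$ involve no
third variable. So \emph{an edge {\rm(C5)} is a whole component $I$}. After
rescaling, $r_x=1+y$ and $r_y=1+x$. These involutions generate the classical
five-periodic recurrence $v_{k-1}v_{k+1}=1+v_k$, and $G_I$ is dihedral of order
$10$.

\begin{lem}\label{lem:star}
Let $I$ be a component containing an edge $\{x,y\}$ of type {\rm(C4)}, in normal
form, with quadratic end $y$ scaled so that $b=1$.
\begin{itemize}
\item[\rm(a)] Every edge $\{z,y\}$ has type {\rm(C4)} and quadratic end $y$. After
inverting $z$ if necessary, it is in normal form with $b=1$.
\item[\rm(b)] The function $r_y$ depends on every variable of $I\setminus\{y\}$.
\item[\rm(c)] Every edge of $I$ not containing $y$ is monomial.
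\end{itemize}
\end{lem}

\begin{proof}
(a) Let $z\sim y$ with $z\ne x$. The function $r_y=1+\ell x+x^2/a$ depends on $z$
and equals $1$ at $x=0$. So it is not the product of a function independent of $x$
and a function independent of $z$. Its denominator does not involve $x$, so its
numerator has an irreducible factor involving both $x$ and $z$. Thus $r_y$, as a
function of $z$, has a zero that depends on $x$.

Hence $\{z,y\}$ is not monomial, and by Lemma~\ref{lem:b} the vertex $y$ is not a
linear end of it. So it has type (C4) with quadratic end $y$. Reaching the normal
form does not require inverting $y$, since otherwise $r_y$ could vanish only at
$z=0$ or $z=\infty$. After inverting $z$ if necessary, we get
\[
r_y=(b')^2(1+\ell'z+z^2/a'),\qquad r_z=a'(1+y/b'),
\]
with $b'>0$ constant. Now $r_y$ is a polynomial in $x$ and $z$, and its value at
$x=z=0$ gives $b'=1$.

(b) Suppose not, and let $w\in I\setminus\{y\}$ be a variable absent from $r_y$ at
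minimal distance from $y$. This distance is at least $2$. Let $z$ precede $w$ on a
shortest path from $y$. Then $r_y$ depends on $z$, and $r_z$ depends on $w$. If
$z\sim y$, then $a'=r_z/(1+y)$ depends on $w$, hence so does $r_y$, a
contradiction. If $z\not\sim y$, then $r_y$ is $\varphi_z$-invariant, which
contradicts Lemma~\ref{lem:prop}\,(a).

(c) Any special edge of $I$ has type (C4). Let $y'$ be its quadratic end. If
$y'\ne y$, then (b) applied to $y$ and to $y'$ gives $y\sim y'$. By (a), both ends
of the edge $\{y,y'\}$ are then quadratic, contrary to \eqref{eq:min}.
\end{proof}

\subsection{Components with monomial edges only}\label{sec:mono}

Let $I$ be such a component, possibly a single vertex. By
Lemma~\ref{lem:prop}\,(b),
\begin{equation}\label{eq:mono}
r_i=c_i\prod_{j\in I,\ j\sim i}x_j^{n_{ij}}\qquad(i\in I),
\qquad c_i\in\mathbb F_I,\quad n_{ij}\in\Z\setminus\{0\}.
\end{equation}
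Write $\chi=\sum_{s\in\Sc_I}q_sx^s$ with $0\ne q_s\in\mathbb F_I$. The set $\Sc_I$
is the projection of $\Sc$ on $\Z^I$, so it spans $\R^I$. With $(e_i)$ the standard
basis, the involution $\varphi_i$ sends $x^s$ to an $\mathbb F_I$-multiple of
$x^{\rho_i(s)}$, where
\[
\rho_i(s)=s-s_i\alpha_i,\qquad\alpha_i=2e_i-\sum_{j\sim i}n_{ij}e_j .
\]
Since $\chi$ is invariant, $\rho_i$ permutes $\Sc_I$, and $\varphi_i$ permutes the
terms $q_sx^s$ in the same way.

An element of $G_I$ that fixes all these terms fixes a positive power of each
$x_i$, and hence fixes $x_i$ by positivity. So $G_I$ and the linear group
$\Sigma=\langle\rho_i:i\in I\rangle$ are isomorphic to the same group of
permutations of $\Sc_I$. In particular \emph{$G_I$ is finite}.

Choose a $\Sigma$-invariant scalar product. Then $\rho_i$ is the orthogonal
reflection along $\alpha_i$, and $s_i=\langle s,\alpha_i^\vee\rangle$, where
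$\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$. So the $\alpha_i$ form a basis.
They are not orthogonal along edges, so $\Sigma$ acts irreducibly.

Let $\Phi\subset\Z^I$ be the union of the orbits of the $\alpha_i$. For
$\alpha\in\Phi$, the form $\langle\cdot,\alpha^\vee\rangle$ is integral on $\Z^I$.
On $\Sc_I$ its values lie in $\{-1,0,1\}$ and are not all zero. Hence $\Phi$ is a
reduced irreducible root system with Weyl group $\Sigma$. The non-zero elements of
$\Sc_I$ are \emph{minuscule weights}, meaning that they pair to $0$ or $\pm1$ with
every coroot. Such weights exist exactly in types $A_n,B_n,C_n,D_n,E_6,E_7$
\cite[Ch.~VIII, \S7.3]{Bou}, and $B_n$ and $C_n$ have the same Weyl group.

\subsection{Components with an edge of type (C4)}\label{sec:tree}

Let $I$ and $y$ be as in Lemma~\ref{lem:star}, with all edges at $y$ in normal
form. Put $n=|I|$, $J=I\setminus\{y\}$ and $Y=1+y$. We compare $\chi$ with an
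auxiliary walk whose involutions are monomial in $Y$. Write
\[
y\chi=AY^2+BY+C,
\]
with $A,B,C$ independent of $y$. For each $x\sim y$, the normal form gives
\[
A=P/x,\qquad B=q_{1,0}x+q_{0,0},\qquad C=q_{0,-1}-q_{0,0}.
\]
If $z\in J$ and $z\not\sim y$, then $r_z$ is independent of $y$ by
Lemma~\ref{lem:star}\,(b), so $A$ and $C$ are $\varphi_z$-invariant.
Lemma~\ref{lem:prop}\,(b) now gives
\[
C\in\mathbb F_I,\qquad A\prod_{x\sim y}x\in\mathbb F_I .
\]
By Lemma~\ref{lem:star}\,(c), Lemma~\ref{lem:prop}\,(b) also applies to $r_x/Y$ for
$x\sim y$, and to $r_z$ for the other $z\in J$. These functions are therefore
monomials in the variables of $J$.

Consider, in the variables $Y$ and $(x_j)_{j\in J}$, the Laurent polynomial
\[
\widetilde\chi=AY+B+1/Y=(y\chi-C+1)/Y .
\]
It has small steps and non-negative coefficients. By the second expression, it has
the same $r_j$ as $\chi$ for $j\in J$, and its steps have the same non-zero
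projections on $\Z^J$. It also has the step $-e_Y$, so its steps span $\R^n$.
Finally $\widetilde r_Y=1/A$. Thus \eqref{eq:mono} holds for $\widetilde\chi$.
Section~\ref{sec:mono} then gives a finite irreducible group
$\Sigma=\langle\rho_Y,\rho_j:j\in J\rangle$, acting faithfully on the set
$T\subset\Z^n$ of non-zero steps of $\widetilde\chi$.

\begin{lem}
We have $|T|=n+1$, the group $\Sigma$ is the symmetric group of $T$, and its $n$
generators are transpositions.
\end{lem}

\begin{proof}
Exactly two elements of $T$ have a non-zero $Y$-coordinate, and $\rho_Y$ acts on
$T$ as their transposition. By irreducibility every orbit in $T$ spans $\R^n$, so
it contains these two elements. Hence $\Sigma$ is transitive on $T$.

Join two elements of $T$ if a conjugate of $\rho_Y$ transposes them. The connected
classes are permuted transitively by $\Sigma$, and $\Sigma$ contains the symmetric
group of each class. To each class attach the span of the roots of these
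transpositions within it. The spans of different classes are orthogonal, because
distinct commuting reflections have orthogonal roots.

For $x\sim y$, both exponents of the edge $\{x,Y\}$ in \eqref{eq:mono} equal $1$,
so $\rho_x\rho_Y$ has order $3$. Then $\rho_x$ is a conjugate of $\rho_Y$ that does
not commute with it, so each span has dimension at least $2$. Any reflection
therefore fixes a non-zero vector of each span, and so preserves each class. By
transitivity there is only one class, and $\Sigma$ is the symmetric group of $T$.

Finally, $\R^n$ is a non-trivial irreducible quotient of the permutation
representation $\R^T$. So it is the standard representation, which has dimension
$|T|-1$ and in which the reflections are the transpositions.
\end{proof}

We can thus write $\widetilde\chi=\kappa_0+1/Y+u_1+\dots+u_n$, where
$\kappa_0\in\mathbb F_I$, $u_n=AY$, and $u_1,\dots,u_{n-1}$ are monomials in the
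variables of $J$. The $n$ generating transpositions form a tree on $T$, in which
the term $1/Y$ is a leaf attached to $u_n$. So the $\varphi_j$, $j\in J$, act on
$u_1,\dots,u_n$ as the transpositions of a tree on $\{1,\dots,n\}$. With
$\kappa=\kappa_0+C$, we obtain
\begin{equation}\label{eq:tree}
\chi=\kappa_0+u_0+u_1+\dots+u_n,\qquad u_0=\frac{\kappa+u_1+\dots+u_n}{y}.
\end{equation}
The $\varphi_j$, $j\in J$, fix $u_0$. Since $u_n=A_y+A_yy$ and $u_0=A_y+C_y/y$, the
involution $\varphi_y$ exchanges $u_0$ and $u_n$; it fixes the other $u_k$. So
$G_I$ induces the full symmetric group on $u_0,\dots,u_n$. An element fixing all
the $u_k$ fixes $y$ by \eqref{eq:tree}, and then fixes each $x_j$ as in
Section~\ref{sec:mono}. Hence $G_I\simeq\mathfrak S_{n+1}$.

\subsection{Identification of the group}\label{sec:end}

Every $G_I$ is now known to be finite. The groups of different components commute
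and change disjoint sets of coordinates. So $G=\prod_IG_I$ is finite, which proves
(iii)$\Rightarrow$(i). By Part (II), $\Sc$ lies in no half-space, and $H$ is
defined.

The next lemma does not use admissibility. Its statement about $G$ is due to
\cite{GHR,EHR}.

\begin{lem}\label{lem:jac}
Suppose that $\Sc$ lies in no half-space. Then $G$ fixes $x^*$, and
$g\mapsto dg(x^*)$ is a morphism onto $H$ that sends $\varphi_i$ to $\sigma_i$ and
has torsion-free kernel. If the drift is zero, it induces a morphism $W\to H$ with
the same properties.
\end{lem}

\begin{proof}
The map $\varphi_i$ fixes the points where $\partial_i\chi=0$. Its differential at
$x^*$ changes only the $i$th coordinate, sends $e_i$ to $-e_i$, and preserves the
Hessian of $\chi$. So it is the reflection along $e_i$ for this scalar product,
whose normalised Gram matrix is $(R_{ij})$.

Suppose that the drift is zero and that $g$ is trivial on $\K_1$. Then $\chi-1$
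divides each $x_k\circ g-x_k$ in the local ring at $x^*$. As $\chi-1$ vanishes to
order two there, $dg(x^*)=\mathrm{Id}$. So the morphism factors through $W$.

Let $\mathcal O$ be the local ring at $x^*$ of $\C^d$, or of $\K_1$, with maximal
ideal $\mathfrak m$. An automorphism that is trivial on $\mathfrak m/\mathfrak m^2$
is unipotent on each $\mathcal O/\mathfrak m^k$. If it has finite order, it is
trivial on these quotients, and hence on $\mathcal O$.
\end{proof}

Thus $G\simeq H$, and $W\simeq H$ when the drift is zero. In all other cases
$\K_\tau$ has a positive point at which $d\chi\ne0$. If $g\in G$ is trivial on
$\K_\tau$, its differential at this point is the identity on $\ker d\chi$ and
preserves $d\chi$. It is unipotent of finite order, hence trivial, and $g$ is the
identity by the argument just given. So $W_\tau\simeq G$ for every $\tau$.

The irreducible factors of $H$ correspond to the components.
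\begin{itemize}
\item An edge (C5) gives $I_2(5)$.
\item In Section~\ref{sec:mono}, $d\varphi_i$ acts on $\R^I$, in logarithmic
coordinates, as the transpose of $\rho_i$. The factor is the Weyl group of $\Phi$.
\item In Section~\ref{sec:tree}, the factor is $\mathfrak S_{n+1}$ acting on $\R^n$
with the transpositions as reflections. It has type $A_n$.
\end{itemize}
Each of the types in Theorem~\ref{thm:main} is realised by a model (M) or (P)
below. Sums of such models in disjoint sets of variables realise all the products.
This proves Part (I).\qed

\subsection{A second form of the criterion}

Consider the following three families, up to inversion and rescaling of the
variables and addition of a constant. We call them the minuscule, tree and
pentagon models.
\begin{itemize}
\item[(M)] Take a reduced irreducible root system, and linearly independent roots
$\alpha_i$ whose reflections generate its Weyl group. The model is a non-zero
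combination, with non-negative coefficients, of the sums
$\sum_{\lambda\in\Omega}\prod_ix_i^{\langle\lambda,\alpha_i^\vee\rangle}$, where
$\Omega$ runs over the Weyl orbits of minuscule weights.
\item[(T)] Take an oriented tree on $\{1,\dots,n\}$, $n\ge2$, with one variable on
each edge. Let $v_k$ be a positive multiple of the product of the variables
entering $k$ divided by the product of those leaving $k$. With one more variable
$y$ and a constant $\kappa\ge0$, the model is
\[
(1+1/y)\bigl(v_1+\dots+v_{n-1}+(1+y)v_n\bigr)+\kappa/y .
\]
\item[(P)] The model is a positive multiple of $x+y+2/x+2/y+x/y+y/x+1/(xy)$.
\end{itemize}

\begin{prop}\label{prop:list}
The group $G$ is finite if and only if the variables can be split into blocks
$I_1,\dots,I_k$ with the following two properties.
\begin{itemize}
\item[\rm(a)] For all positive values of the variables outside a block, $\chi$ is a
model {\rm(M)}, {\rm(T)} or {\rm(P)} in the variables of that block.
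\item[\rm(b)] For $i\in I_l$, the function $r_i$ involves no variable of
$I_{l+1},\dots,I_k$.
\end{itemize}
\end{prop}

\begin{proof}
Let $G$ be finite, and take the components as blocks. An edge (C5) gives (P).
Equation \eqref{eq:tree} gives (T), because $x_j$ occurs exactly in the two terms
transposed by $\varphi_j$, with opposite exponents. In Section~\ref{sec:mono},
rescale so that the unique minimum point of $\chi$ in the variables of $I$ is
$(1,\dots,1)$. This point is fixed by $G_I$, so terms in the same orbit have equal
coefficients, which gives (M).

For distinct components, write $I\to I'$ if some $r_i$ with $i\in I$ depends on a
variable of $I'$. This $r_i$ is $G_{I'}$-invariant. By Lemma~\ref{lem:prop}\,(a),
it depends on all variables of $I'$, and on every variable that occurs in some
$r_j$ with $j\in I'$. If also $I'\to I$, some such $r_j$ would depend on all
variables of $I$, so $r_i$ would depend on $x_i$, which is false. Hence $\to$ is a
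strict partial order, and a suitable linear extension gives (b).

Conversely, by (b), pairs from different blocks satisfy (C1). Within a block, the
$\varphi_i$ act as reflections of a Weyl group, or as transpositions of the $u_k$
in \eqref{eq:tree}, or they generate a dihedral group of order $10$. So each
$\varphi_i\varphi_j$ has finite order, and $G$ is finite by Part (I).
\end{proof}

\section{Proof of Part (II) of Theorem \ref{thm:main}}\label{sec:half}

Let $v\ne0$ satisfy $\langle s,v\rangle\le0$ for all $s\in\Sc$. After inverting
some variables, we may assume that all $v_i\ge0$. Since $\Sc$ spans $\R^d$,
\[
\sum_iv_i\,(A_ix_i-C_i/x_i)=\sum_{s\in\Sc}p_s\langle s,v\rangle x^s<0
\qquad\text{on }(0,\infty)^d .
\]
So at each positive point there is an $i$ with $r_i/x_i>x_i$, and $\varphi_i$
strictly increases $x_1\cdots x_d$ at that point. Therefore every orbit of $G$ in
$(0,\infty)^d$ is infinite. The function $\chi$ is unbounded there and takes the
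value $1$, so $\K_\tau$ contains such an orbit. Hence $W_\tau$ and $G$ are
infinite.\qed

\section{Proof of Theorem \ref{thm:kernel}}

Fix a pair $(x,y)=(x_i,x_j)$ and put $\delta=\varphi_x\varphi_y$. We assume
$d\ge3$ until Section~\ref{sec:zero}. For each value of the other variables, the
equation $xy(\chi-\tau)=0$ defines a curve of bidegree $(2,2)$ in
$\Pj^1\times\Pj^1$, which we call a \emph{section}. A smooth section has genus $1$,
and $\delta$ acts on it as a translation.

\subsection{Passing from genus 1 to genus 0}

Choose a third variable $z$, and freeze the remaining ones at their values in
$x^*$. Let $\Cv_z$ be the section, and for $z>0$ let $\mu(z)=\min_{x,y>0}\chi$. As
a function of $\log z$, $\mu$ is analytic, strictly convex and proper, with minimum
$\chi(x^*)\le\tau$. So the equation $\mu(z)=\tau$ has either one double root or
two simple roots $z_-<z_+$.

Let $z_0$ be a root. The curve $\Cv_{z_0}$ has a real node $o$ at the minimum
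point, with two complex conjugate branches.

\begin{lem}\label{lem:smooth}
The curve $\Cv_z$ is smooth for all complex $z\ne z_0$ close to $z_0$.
\end{lem}

\begin{proof}
Each coordinate line through $o$ meets $\Cv_{z_0}$ there with multiplicity two, so
the components through $o$ make up the whole curve. If the curve is irreducible,
$o$ is its only singular point, because the arithmetic genus is $1$.

Otherwise it consists of two conjugate curves of bidegree $(1,1)$, meeting at $o$
and at one other point. Rescale so that $o=(1,1)$. The discriminant
$D(x)=(B_y-\tau)^2-4A_yC_y$ is then a constant times a square. It is negative for
real $x\ne1$ near $1$, so $D(-1)\le0$. On the other hand,
\begin{align*}
\tau-B_y(-1)&=A_y(1)+C_y(1)+2(q_{1,0}+q_{-1,0})\\
&\ge2|A_y(-1)C_y(-1)|^{1/2}+2(q_{1,0}+q_{-1,0}).
\end{align*}
Hence $q_{\pm1,0}=0$, and likewise $q_{0,\pm1}=0$. By positivity these
coefficients vanish for all $z$. So $\chi$ is invariant under
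$(x,y)\mapsto(-x,-y)$, and the second node is the image of $o$.

In both cases it is enough to look for singular points of $\Cv_z$ near $o$. There
$\chi$ has a single critical point in $(x,y)$, with critical value
$\mu(z)\ne\tau$.
\end{proof}

The differential of $\delta$ at $o$ is a product of two reflections for the
Hessian. So it is a rotation, with eigenvalues $\lambda^{\pm1}$ along the two
branches.

\begin{lem}\label{lem:tate}
Suppose that $\delta^m$ is trivial on $\K_\tau$. For $z\ne z_0$ close to $z_0$,
there is an isomorphism $\Cv_z\simeq\C^*/\qq(z)^{\Z}$ under which $\delta$ is
multiplication by $\lambda$. The function $\qq$ is holomorphic near $z_0$ and
divisible by $\tau-\mu(z)$.
\end{lem}

\begin{proof}
By the holomorphic Morse lemma with a parameter, $\chi=\mu(z)+\xi\eta$ in suitable
coordinates near $o$. Put $\varepsilon=\tau-\mu(z)$. By letting the level vary, we
may treat $z-z_0$ and $\varepsilon\ne0$ as independent small parameters; the
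curve stays smooth by the previous proof.

The curve contains an annulus $\{\xi\eta=\varepsilon\}$ whose modulus tends to
infinity as $\varepsilon\to0$. Consider the region where $|\xi|$ is comparable to
$|\varepsilon|^{1/2}$. As both parameters tend to $0$, the holomorphic
differential $dx/(xy\,\partial_y\chi)$ equals $(c+o(1))\,d\xi/\xi$ there, with
$c\ne0$, and $\delta$ multiplies $\xi$ by $\lambda+o(1)$.

In particular the core of the annulus has a non-zero period, so it is a
non-contractible simple loop. Normalise this period to $2\pi i$ and exponentiate
the abelian integral. This identifies the curve with $\C^*/\qq^\Z$, $|\qq|<1$, and
$\delta$ with multiplication by some $\zeta=\lambda+o(1)$. The function $\qq$ is
holomorphic in $(z,\varepsilon)$ for $\varepsilon\ne0$. It tends to $0$ with
$\varepsilon$, since the modulus of the annulus tends to infinity. So it extends
holomorphically to $\varepsilon=0$ and is divisible by $\varepsilon$.

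At the given level, $\zeta^m\in\qq^\Z$. As $|\lambda|=1$ and $\qq\to0$, this forces
$\zeta^m=1$, and then $\zeta=\lambda$, for $z$ close to $z_0$.
\end{proof}

\subsection{Proof of Part (I)}

Suppose that $\delta$ has finite order $m\ge7$ on $\K_\tau$. By
Lemma~\ref{lem:smooth}, the smooth sections are parametrised by a non-empty Zariski
open set, which is connected. The order of a holomorphic family of $m$-torsion
points is locally constant. So $\delta$ has order exactly $m$ on every smooth
section.

We use the usual degree count for torsion sections of elliptic surfaces; compare
\cite{CP,HS}. The pair $(\operatorname{Jac}\Cv_z,\delta)$ defines a morphism $\psi$
from the projective $z$-line to the modular curve $X_1(m)$. It is not constant,
since $\qq(z)\to0$. The $j$-invariant of a section is a ratio of two forms of
degree $12$ in the entries of $M$, so it has degree at most $24$ in $z$. The map
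from $X_1(m)$ to the $j$-line has degree
\[
\frac{m^2}{2}\prod_{p\mid m}(1-p^{-2})>\frac{3m^2}{\pi^2}>12 .
\]
Hence $\psi$ has degree $1$ and is injective. We show that this is impossible.

If $z_0$ is a double root, $\qq$ vanishes to order at least $2$ there. By
Lemma~\ref{lem:tate}, $\psi$ is not injective near $z_0$.

Suppose that there are two simple roots $z_\pm$, with multipliers $\lambda_\pm$.
For $z_-<z<z_+$, the positive part of $\Cv_z$ is an oval, on which $\delta$ acts
preserving orientation. The rotation number is continuous in $z$ and lies in
$\frac1m\Z/\Z$, so it is constant. As the oval shrinks to either node, it tends to
the rotation number of the differential at that node. Hence
$\lambda_+=\lambda_-^{\pm1}$. Now $\qq$ takes every small non-zero value both near
$z_-$ and near $z_+$, and inversion in $\C^*/\qq^\Z$ exchanges $\lambda$ and
$\lambda^{-1}$. Again $\psi$ is not injective. Therefore $m\le6$.

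It remains to recognise the orders $2,\dots,6$. On a smooth section, $\delta^2$ is
trivial if and only if $\det M=0$ \cite{FIM,DR1}. Let $\det M\ne0$. The points
$X=(x,1,1/x)^T$ describe the conic with matrix $N^{-1}$. The lines
$X^TM(y,1,1/y)^T=0$ are the tangents to the conic with matrix $MNM^T$. The two
conics are transverse because the section is smooth, and $\delta$ is their Poncelet
map. By Cayley's theorem \cite{GH}, for $3\le m\le6$ the map $\delta^m$ is trivial
if and only if $\Delta_m=0$. Applying this to the generic section proves Part
(I).\qed

\subsection{Proof of Part (II)}

Take a pair that is not admissible. By Lemma~\ref{lem:adm}, $\delta$ has infinite
order in $G$. So no $\Delta_m$ vanishes identically in $\tau$ and the other
variables together: otherwise $\delta^m$ would be trivial on infinitely many
$\K_\tau$, and hence everywhere.

All minors of $M$ have degree at most $1$ in $\tau$. By the Cauchy--Binet formula,
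the coefficients of $F$ have degree at most $2$ in $\tau$, so $F(0)^k\gamma_k$ is a
polynomial of degree at most $2k$. The numerators of $\Delta_2,\dots,\Delta_6$
therefore have degrees at most $1,4,6,12,16$ in $\tau$. By Part (I), $\delta$ has
finite order in $W_\tau$ for at most $1+4+6+12+16=39$ values of $\tau$. The last
assertion follows from Theorem~\ref{thm:main}.\qed

\subsection{Proof of Part (III)}\label{sec:zero}

If $W$ is finite, the morphism $W\to H$ of Lemma~\ref{lem:jac} is an isomorphism.
Conversely, if $H$ is finite and its relations hold on $\K_1$, then $W$ is a
quotient of $H$.

Let $d=2$. The irreducible curve $\K_1$ has a node, so its smooth projective model
is $\Pj^1$. The automorphism $\delta$ fixes the two points above the node, with
multipliers $e^{\pm2i\theta_{12}}$. It is therefore conjugate to
$u\mapsto e^{2i\theta_{12}}u$, as found in \cite{FR}. Its order is $m_{12}$, so the
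dihedral relations hold.

Let $d\ge3$. If $W$ is finite, $\varphi_i\varphi_j$ has order $m_{ij}$ in $W$, and
the proof of Part (I) gives \eqref{eq:pairs}. Conversely, \eqref{eq:pairs} makes
$W$ a quotient of the Coxeter group with matrix $(m_{ij})$. If
$\theta_{ij}=\pi/m_{ij}$ for all $i\neq j$, the cosine matrix of that group is
$(R_{ij})$. This matrix is positive definite, so the group is finite.\qed

\section{Miscellaneous remarks}

\begin{itemize}
\item The spanning assumption is needed for (ii)$\Rightarrow$(i). For
$\chi\propto x/y+y/z+z/x$, all pairs satisfy (C2), but $G$ is the infinite affine
Weyl group $\widetilde A_2$. The implication itself was suggested by the list of
infinite groups of unweighted octant models in \cite{KW}.

\item When the $\alpha_i$ are simple roots, the models (M) are the reflectable
walks of Gessel and Zeilberger \cite{GZ}. Their link with minuscule weights is due
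to Biane \cite{Bi} and to Grabiner and Magyar \cite{GM}. The models (P), and (T)
with $n=2$, are in \cite{KY}. The three-dimensional models with the Weyl property
are covered by \cite{EHR}. The point of Proposition~\ref{prop:list} is that there
is nothing beyond (M), (T) and (P) in any dimension.

\item On a special edge, $q_{-1,0}=2b\,q_{-1,1}$ and $q_{-1,-1}=b^2q_{-1,1}$, with
$b$ constant. This is impossible when all steps have the same weight. So an
unweighted model with a finite group has only blocks (M), and its group is a Weyl
group.

\item Exceptional levels occur in every dimension. For $n$ large and then
$\varepsilon>0$ small,
\[
\chi=1+\varepsilon\Bigl[\prod_i(2x_i+n+1/x_i)-\prod_i(x_i+n+2)\Bigr]
\]
defines a walk with zero drift and full support. At $\tau=1$ every matrix $M$ has
rank at most $2$, so $W\simeq(\Z/2\Z)^d$. Each $r_i$ depends on all the other
variables, so no pair is admissible and $G$ is infinite.

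\item One question remains open. For $d\ge3$ and zero drift, we do not know whether
\eqref{eq:pairs} alone always implies that $W$ is finite. When both $G$ and the
Coxeter group of $(m_{ij})$ are infinite, Theorem~\ref{thm:kernel}\,(III) reduces
the finiteness of $W$ to finitely many rational identities, but does not give them
in closed form.
\end{itemize}

\appendix
\section{About the planar case and the kernel}

The following classification is due to \cite{KY} for $|G|\le8$ and to \cite{EHR}
in general. It is proved in this form in \cite[Sections 3--8]{DR2}. There, (C2)
corresponds to families (I) and (III) of order $6$, and (C4) to family (II).

\begin{thm}\label{thm:planar}
Let $d=2$, and suppose that $\Sc$ lies in no half-plane. Then $G$ is finite if and
only if, up to a symmetry of the square, the weights $q_{k,l}=p_{(k,l)}$ satisfy
one of {\rm(C1)--(C5)}. The order of $G$ is then $4,6,8,6,10$ respectively.
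\end{thm}

\begin{lem}\label{lem:irr}
Under \eqref{eq:hyp}, $K_\tau$ is irreducible for $\tau\ge1$, except possibly when
$d=2$, $\tau=1$ and the drift is zero.
\end{lem}

\begin{proof}
It is enough to find an irreducible factor of degree $2$ in each variable. In
logarithmic coordinates, $\chi$ is strictly convex, is unbounded on every line, and
tends to infinity at both ends of each coordinate line.

If $\tau>\inf\chi$, the positive part of $\K_\tau$ bounds a convex set that has
interior points and contains no line. So it is a connected analytic hypersurface,
and some irreducible factor of $K_\tau$ vanishes on all of it. Each coordinate line
through an interior point meets the hypersurface twice, so this factor has degree
$2$ in each variable.

Otherwise $\tau=1$, the drift is zero, and $(1,\dots,1)$ is a non-degenerate double
point. For $d\ge3$ its tangent cone is irreducible, so only one irreducible factor
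vanishes there. That factor has a double zero along each coordinate line.
\end{proof}

\end{document}
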